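\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\bf Theorem}
\newtheorem{lem}{\bf Lemma}
\newtheorem{cor}{\bf Corollary}
\newtheorem{rem}{\bf Remark}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\B{\mathcal{B}}
\def\Pf{\mathsf{P}}
\def\Zf{\mathsf{Z}}
\def\dd{\mathsf{d}}
\def\rmd{\,\mathrm{d}}

\begin{document}
\title{Optimal Bounds for Mutual Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mutual covering lemma bounds the probability that, among $M$ independent copies of $U$ and $L$ independent copies of $V$, no pair lands in a prescribed set $\F$. Liu, Yassaee and Verd\'u proved a version with the correct doubly exponential rate. We show that this probability is at most $\exp(-\e[1_{\F}K\phi(M/K,L/K)])$, where $\ln K$ is the information density and $\phi(a,b)=-\ln(1-(1-e^{-a})(1-e^{-b}))$. The function $\phi$ is the best possible at every point, and for Poisson sample sizes the bound is attained with equality. For fixed sample sizes, a two-parameter refinement gives the largest failure probability compatible with a given information spectrum, up to a constant factor, when $M$, $L$ and $K$ grow proportionally. These results follow from a weighted inequality that also strengthens the theorem of Sah, Sawhney, Stoner and Zhao on independent sets in irregular graphs. For memoryless sources we deduce the first-order asymptotics of the logarithm of the covering error, and of the error in joint distribution simulation.
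\end{abstract}

\textbf{Keywords:} Network information theory, covering lemmas, one-shot bounds, information spectrum, distribution simulation, hard-core model, independent sets.

\section{Introduction}
Achievability proofs for broadcast channels and multiple descriptions require an encoder to find a compatible pair of codewords in two independent codebooks. The mutual covering lemma \cite{EGvdM}, \cite[Lemma~8.1]{NIT} says when this search succeeds. In the single-shot formulation, $U_1,\dots,U_M\sim P_U$ and $V_1,\dots,V_L\sim P_V$ are independent, $\F\subseteq\U\times\V$ is measurable, and the quantity of interest is
\begin{align}
\Pf_{M,L}(\F):=\p\left[\bigcap_{m=1}^M\bigcap_{l=1}^L\{(U_m,V_l)\notin\F\}\right].
\end{align}
Write $Q:=P_U\times P_V$. Given a coupling $P_{UV}\ll Q$ of $P_U$ and $P_V$, let $K:=\mathrm{d}P_{UV}/\mathrm{d}Q$. Probabilities and expectations involving $K$ are taken under $P_{UV}$, and logarithms are natural. The law of $\ln K$ is the information spectrum.

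Liu, Yassaee and Verd\'u \cite{LYV} bounded $\Pf_{M,L}(\F)$ in terms of the information spectrum on $\F$. For memoryless sources their bound determines the exponential growth rate of $-\ln\Pf_{M,L}$ for the worst set of a given probability. It leaves open how large the failure probability can actually be for a given spectrum. In this paper we prove
\begin{align}
\Pf_{M,L}(\F)\le\exp\left(-\e\left[1_\F\,K\,\phi\left(\frac MK,\frac LK\right)\right]\right),
\label{e_spec}
\end{align}
where
\begin{align}
\phi(a,b):=-\ln\left(1-(1-e^{-a})(1-e^{-b})\right).
\end{align}
This is a special case of Theorem~\ref{thm_main}, which is tight in the following senses.

1) \emph{For a given spectrum}. No larger function can replace $\phi$ in \eqref{e_spec}. The extremal case is the two-sample birthday problem, where $U=V$ and $\F$ lies on the diagonal. When $M$, $L$ and $K$ grow proportionally, Theorem~\ref{thm_main} gives the worst failure probability itself, which is exponentially small, within a constant factor.

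2) \emph{For a given set}. For every $\F$, the best bound in Theorem~\ref{thm_main} gives $-\ln\Pf_{M,L}(\F)$ within a factor of two, as long as this quantity is small compared with $\min\{M,L\}$.

We also refine two results of \cite{LYV} on memoryless sources from exponential rates to asymptotic equivalents. One concerns the doubly exponential decay of the covering error, and the other concerns joint distribution simulation.

The proof does not use concentration inequalities. For Poisson sample sizes, the failure probability is a normalized partition function of the hard-core model on the bipartite graph $\F$. From Galvin and Zhao \cite{GZ} and Sah, Sawhney, Stoner and Zhao \cite{SSSZ1} we take the idea of conditioning on an extremal vertex and deleting its neighborhood. Those papers weight each edge by the degrees of its endpoints, whereas $K(u,v)$ may vary arbitrarily from edge to edge. Two further ideas deal with this.
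\begin{itemize}
\item We maximize a hypothetical violation of the inequality over the sampling intensities and the edge weights together. The first-order conditions attach a Lagrange multiplier to each vertex.
\item We condition on a vertex of largest multiplier, in place of a vertex of largest degree. The argument then closes by one monotonicity property of $\phi$ (Lemma~\ref{lem_mono}).
\end{itemize}

Section~\ref{sec_prev} reviews earlier bounds, Section~\ref{sec_results} states our results, and Section~\ref{sec_graph} gives their consequence for independent sets. Sections~\ref{sec_proof}--\ref{sec_sim} contain the proofs.

\section{Earlier Single-Shot Bounds}\label{sec_prev}
A single-shot covering lemma for $L=1$ was given by Verd\'u \cite{Verdu}. The mutual covering lemmas in \cite{LCV,RSW} have error terms that decay polynomially in $M$ and $L$. The Poisson matching lemma \cite{LA} offers a way to prove coding theorems without a covering step. The strongest information-spectrum bound on $\Pf_{M,L}$ that we know in the literature is the main result of \cite{LYV}, obtained from Talagrand's inequality.

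\begin{lem}[{\cite[Lemma~5]{LYV}}]\label{lem_LYV}
For every $\gamma>0$,
\begin{align}
\Pf_{M,L}(\F)\le\exp\left(-\frac{\p[(U,V)\in\F,\ K\le MLe^{-\gamma}]}{4e^{-\gamma}+2/M+2/L}\right).
\label{e_LYV}
\end{align}
\end{lem}

Combinatorics supplies bounds in terms of the degrees of $\F$. Let $\Zf_{\lambda,\mu}(\F)$ denote the failure probability when the two sample sizes are independent Poisson variables with means $\lambda$ and $\mu$. Put
\begin{align}
a(v):=\lambda P_U\{u\colon(u,v)\in\F\},\qquad b(u):=\mu P_V\{v\colon(u,v)\in\F\}.
\end{align}
On finite alphabets, after splitting the letters into many copies and passing to the limit, Janson's inequality \cite{Janson} reads
\begin{align}
\Zf_{\lambda,\mu}(\F)\le\exp\left(-\frac{\lambda\mu\,Q(\F)^2}{\int_\F(1+a(v)+b(u))\rmd Q}\right).
\label{e_janson}
\end{align}
Exact extremal results for regular bipartite graphs are due to Kahn \cite{Kahn} and Galvin and Tetali \cite{GT}. Kahn's conjectured extension to irregular graphs was proved in \cite{SSSZ1} and generalized to other spin models in \cite{SSSZ2}; Sason \cite{Sason} gave an entropy proof for graphs that are regular on one side. After the same splitting, the theorem takes the following form. It is the closest predecessor of our work.

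\begin{lem}[\cite{SSSZ1}]\label{lem_SSSZ}
On finite alphabets,
\begin{align}
\Zf_{\lambda,\mu}(\F)\le\exp\left(-\lambda\mu\int_\F\frac{\phi(a(v),b(u))}{a(v)b(u)}\rmd Q\right).
\label{e_SSSZ}
\end{align}
\end{lem}

\begin{rem}\normalfont\label{rem_thin}
The coupling $P_{UV}$ does not appear in \eqref{e_SSSZ}. It can be brought in by splitting letters and retaining each pair of $\F\cap\{K\le\kappa\}$ with probability $K/\kappa$. This caps the degrees at $\lambda/\kappa$ and $\mu/\kappa$, and leads to the exponent
\begin{align}
\p[(U,V)\in\F,\ K\le\kappa]\;\kappa\,\phi(\lambda/\kappa,\mu/\kappa).
\label{e_flat}
\end{align}
Bounds with a single threshold are therefore within reach of \cite{SSSZ1}. The contribution of \eqref{e_spec} is that all values of $K$ count simultaneously, each with its optimal weight. The gain is unbounded (Remark~\ref{rem_gain}). None of the results in this section is used in our proofs.
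\end{rem}

\section{Summary of the Results}\label{sec_results}
\subsection{A Weighted Mutual Covering Bound}
Let $\dd(M\|\lambda):=M\ln(M/\lambda)-M+\lambda$, the relative entropy between the Poisson laws with means $M$ and $\lambda$. The following is our main result.

\begin{thm}\label{thm_main}
Let $P_U$ and $P_V$ be probability measures on arbitrary measurable spaces, and let $\F\subseteq\U\times\V$ be measurable. Let $\xi,\eta\colon\U\times\V\to[0,\infty)$ be measurable, with
\begin{align}
\int\xi(u,v)\rmd P_U(u)\le1,\qquad\int\eta(u,v)\rmd P_V(v)\le1
\label{e_weights}
\end{align}
for almost every $v$ and $u$, respectively. For $\lambda,\mu>0$ define
\begin{align}
\Psi(\lambda,\mu):=\int_\F\xi\eta\,\phi\left(\frac\lambda\xi,\frac\mu\eta\right)\rmd Q,
\end{align}
where the integrand is zero if $\xi\eta=0$. Then, for all positive integers $M,L$,
\begin{align}
\Zf_{\lambda,\mu}(\F)&\le\exp(-\Psi(\lambda,\mu)),\label{e_pois}\\
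\Pf_{M,L}(\F)&\le\exp\big(-\Psi(\lambda,\mu)+\dd(M\|\lambda)+\dd(L\|\mu)\big).\label{e_fixed}
\end{align}
\end{thm}

The weights $\xi=\eta=K$ satisfy \eqref{e_weights} and give
\begin{align}
\Psi(\lambda,\mu)=\e\left[1_\F\,K\,\phi(\lambda/K,\mu/K)\right].
\label{e_PsiK}
\end{align}
Taking $\lambda=M$ and $\mu=L$ proves \eqref{e_spec}. In Lemma~\ref{lem_phi} we show that $\phi(a,b)\ge ab/(1+\max\{a,b\})$, or equivalently
\begin{align}
K\phi\left(\frac\lambda K,\frac\mu K\right)\ge\frac{\lambda\mu}{K+\max\{\lambda,\mu\}}.
\label{e_elem}
\end{align}
This gives a form that is easy to compare with Lemma~\ref{lem_LYV}.

\begin{cor}\label{cor_simple}
Let $\Gamma:=\frac K{ML}+\frac1{\min\{M,L\}}$. For every $\gamma\in\mathbb{R}$,
\begin{align}
\Pf_{M,L}(\F)\le\exp\left(-\e\left[\frac{1_\F}\Gamma\right]\right)
\le\exp\left(-\frac{\p[(U,V)\in\F,\ K\le MLe^{-\gamma}]}{e^{-\gamma}+1/\min\{M,L\}}\right).
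\label{e_simple}
\end{align}
\end{cor}

\begin{rem}\normalfont\label{rem_gain}
The last expression in \eqref{e_simple} is at most the square of the bound \eqref{e_LYV}, and equals its fourth power when $M=L$. The full spectrum can give much more. Suppose that the law of $K$ on $\F$ consists of masses $c2^j$ at the points $2^jK_0$, $1\le j\le k$, where $K_0\ge\max\{M,L\}$. With $\lambda=M$ and $\mu=L$, the exponent \eqref{e_flat} is at most $2cML/K_0$ for every $\kappa$, because $\phi(a,b)\le ab$. On the other hand, $\e[1_\F/\Gamma]\ge kcML/(2K_0)$.
\end{rem}

\begin{rem}\normalfont
The weights $\xi=\lambda1_\F/a(v)$ and $\eta=\mu1_\F/b(u)$ turn \eqref{e_pois} into \eqref{e_SSSZ}. That in turn implies \eqref{e_janson}, by Lemma~\ref{lem_phi} and the Cauchy--Schwarz inequality. Thus Theorem~\ref{thm_main} contains \eqref{e_LYV}, \eqref{e_janson} and \eqref{e_SSSZ}.
\end{rem}

\subsection{Optimality for a Given Spectrum}
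Call $(P_{UV},\F)$ \emph{diagonal} if $U=V$ takes finitely many values and $\F$ is a subset of $\{(u,u)\colon u\in\U\}$.

\begin{thm}\label{thm_opt}
Take $\xi=\eta=K$ in Theorem~\ref{thm_main}.
\begin{enumerate}
\item Equality holds in \eqref{e_pois} for every diagonal $(P_{UV},\F)$ and all $\lambda,\mu>0$.
\item If a continuous function $\tilde\phi$ on $(0,\infty)^2$ can replace $\phi$ in \eqref{e_spec} for all $P_{UV},\F,M,L$, then $\tilde\phi\le\phi$ everywhere.
\item Fix positive integers $M,L$, distinct positive rationals $\kappa_1,\dots,\kappa_k$, and positive rationals $\sigma_1,\dots,\sigma_k$ with sum at most $1$. Let $\Pf^\star_n$ be the supremum of $\Pf_{nM,nL}(\F)$ over all $(P_{UV},\F)$ for which the law of $K$ on $\F$ consists of the masses $\sigma_j$ at the points $n\kappa_j$. Put
\begin{align}
\mathsf{E}:=\sup_{\lambda,\mu>0}\left\{\sum_{j=1}^k\sigma_j\kappa_j\,\phi\left(\frac\lambda{\kappa_j},\frac\mu{\kappa_j}\right)-\dd(M\|\lambda)-\dd(L\|\mu)\right\}.
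\label{e_E}
\end{align}
There is $c>0$ such that, for all large $n$ for which every $n\kappa_j\sigma_j$ is an integer,
\begin{align}
c\,e^{-n\mathsf{E}}\le\Pf^\star_n\le e^{-n\mathsf{E}}.
\end{align}
\end{enumerate}
\end{thm}

Since $\phi(a,b)\sim ab$ as $a,b\to0$ and $\phi(a,b)\to b$ as $a\to\infty$, part 2 also shows that neither term of $\Gamma$ in Corollary~\ref{cor_simple} can be given a coefficient smaller than $1$.

\subsection{Tightness for a Given Set}
Allowing two different weights makes the bound nearly tight for each individual set.

\begin{thm}\label{thm_cut}
Let $\U,\V$ be finite, and define
\begin{align}
\tau:=\min_{\mathcal{A}\subseteq\U,\,\B\subseteq\V}\left\{MP_U(\mathcal{A})+LP_V(\B)+ML\,Q\big(\F\cap(\mathcal{A}^c\times\B^c)\big)\right\}.
\label{e_tau}
\end{align}
There are weights satisfying \eqref{e_weights} for which
\begin{align}
\phi(1,1)\,\tau\le\Psi(M,L)\le\ln\frac1{\Pf_{M,L}(\F)}\le\frac\tau{1-\tau/\min\{M,L\}},
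\label{e_cut}
\end{align}
where the last inequality assumes $\tau<\min\{M,L\}$. Here $\phi(1,1)=0.510\ldots$
\end{thm}

The consequence $\Pf_{M,L}(\F)\le e^{-\phi(1,1)\tau}$ could also be derived from \cite{SSSZ1} by the thinning of Remark~\ref{rem_thin}.

\subsection{Exact Double Exponential Asymptotics}
In the memoryless setting we fix $P_{\sf UV}$ on finite alphabets with $I:=I({\sf U;V})>0$, take $P_{UV}=P_{\sf UV}^{\otimes n}$, and assume
\begin{align}
\tfrac1n\ln M_n\to R_1,\qquad\tfrac1n\ln L_n\to R_2,\qquad R_1\ge R_2>0.
\label{e_rates}
\end{align}
For $\epsilon\in(0,1)$, let $\Pf_n(\epsilon)$ be the maximum of $\Pf_{M_n,L_n}(\F)$ over sets with $P_{UV}(\F)\ge1-\epsilon$. By \cite[Theorem~1]{LYV}, the exponential rate of $-\ln\Pf_n(\epsilon)$ is $\min\{R_2,R_1+R_2-I\}$. That rate does not depend on $\epsilon$ and leaves a factor $e^{o(n)}$ undetermined. To identify the factor, let
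\begin{align}
\beta_n(\epsilon):=\min\left\{\int T\rmd Q\colon0\le T\le1,\ \int T\rmd P_{UV}\ge1-\epsilon\right\}
\end{align}
be the least type II error in testing $P_{UV}$ against $Q$.

\begin{thm}\label{thm_dee}
As $n\to\infty$,
\begin{align}
\ln\frac1{\Pf_n(\epsilon)}=(1+o(1))\cdot
\begin{cases}
M_nL_n\,\beta_n(\epsilon),&R_1<I,\\
L_n\ln(1/\epsilon),&R_1>\max\{I,R_2\}.
\end{cases}
\end{align}
\end{thm}

The boundary cases $R_1=I$ and $R_1=R_2>I$ are not covered.

\subsection{Exact Asymptotics in Joint Distribution Simulation}
Suppose that indices $\hat M,\hat L$ are chosen, possibly at random, after all the samples have been seen. Let $\Delta$ be the least total variation distance, with values in $[0,1]$, between $P_{UV}$ and the law of $(U_{\hat M},V_{\hat L})$. On finite alphabets, the duality of \cite{LV}, \cite[Theorem~3]{LYV} states that
\begin{align}
\Delta=\max_\F\left\{P_{UV}(\F)-1+\Pf_{M,L}(\F)\right\}.
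\label{e_dual}
\end{align}
The exponential rate of $\Delta$ was found in \cite[Corollary~1]{LYV}. We show that $\Delta$ is asymptotically equal to the hockey-stick divergence $E_{ML}:=\e[(1-ML/K)^+]$.

\begin{thm}\label{thm_sim}
Let the alphabets be finite and let $\Gamma$ be as in Corollary~\ref{cor_simple}. If $0<\delta\le\frac14$ and $\p[\Gamma>\delta]\le\delta/4$, then
\begin{align}
E_{ML}\le\Delta\le E_{ML}+2\delta\,\p[K>ML/2]+e^{-1/(2\delta)}.
\label{e_sim}
\end{align}
In the memoryless setting \eqref{e_rates}, suppose that $R_1+R_2$ lies strictly between $I$ and the largest value of the per-letter information density. Then $\Delta=(1+O(e^{-cn}))E_{M_nL_n}$ for some $c>0$.
\end{thm}

\section{Extension to Independent Sets in General Graphs}\label{sec_graph}
Let $i(\mathsf{G})$ be the number of independent sets in a finite graph $\mathsf{G}$ without isolated vertices, and let $d_u$ be the degree of $u$. Kahn's conjecture, proved in \cite{SSSZ1}, is the case $w_{uv}=1/d_u$ of the next statement. Thus the simple random walk can be replaced by any Markov chain along the edges.

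\begin{cor}\label{cor_graph}
Assign $w_{uv}>0$ to each ordered pair of adjacent vertices, with $\sum_vw_{uv}=1$ for all $u$. Then
\begin{align}
i(\mathsf{G})\le\prod_{\{u,v\}\in E(\mathsf{G})}\left(2^{1/w_{uv}}+2^{1/w_{vu}}-1\right)^{w_{uv}w_{vu}}.
\label{e_graph}
\end{align}
If some vertex has two neighbors of different degrees, then some choice of $w$ gives a strictly smaller bound than $w_{uv}=1/d_u$.
\end{cor}

In particular, the improvement is strict for every connected graph that is neither regular nor bipartite and biregular. The proof is in Section~\ref{sec_pfgraph}.

\section{Proof of the Covering Bound}\label{sec_proof}
\subsection{Properties of $\phi$}
For $a,b>0$ put
\begin{align}
W:=e^a+e^b-1,\qquad A:=e^a/W,\qquad B:=e^b/W.
\end{align}
Then $A,B\in(0,1)$, $\phi=a+b-\ln W$, and
\begin{align}
A=e^{\phi-b},\qquad AB-(1-A)(1-B)=1/W.
\label{e_AB}
\end{align}
With subscripts denoting partial derivatives,
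\begin{gather}
\phi_a=1-A,\qquad\phi_b=1-B,\nonumber\\
\phi_{aa}=-A(1-A),\qquad\phi_{bb}=-B(1-B),\qquad\phi_{ab}=AB.
\label{e_der}
\end{gather}
So $\phi$ is strictly concave in each variable. As it vanishes on the axes, we also have $0\le\phi\le\min\{a,b,ab\}$.

\begin{lem}\label{lem_phi}
The ratio $\phi(a,a)/a$ is nondecreasing, and $\phi(a,b)\ge ab/(1+\max\{a,b\})$.
\end{lem}
\begin{proof}
The derivative of $\phi(a,a)$ is $1-1/(2e^a-1)$. It is increasing, which gives the first claim. Since $2e^a-1\ge(1+a)^2$, integration gives $\phi(a,a)\ge a^2/(1+a)$. By symmetry we may assume $b\le a$, and then concavity gives $\phi(a,b)\ge(b/a)\phi(a,a)$.
\end{proof}

The first-order conditions in the main argument involve the functions
\begin{align}
p:=\frac{\phi-b\phi_b}a,\qquad q:=\frac{\phi-a\phi_a}b,\qquad r:=\frac\phi b.
\end{align}

\begin{lem}\label{lem_mono}
Let $a,b,\tilde a,\tilde b>0$. If $q(a,b)=q(\tilde a,\tilde b)$ and $p(a,b)\le p(\tilde a,\tilde b)$, then $r(a,b)\le r(\tilde a,\tilde b)$. Moreover, $q$ is strictly decreasing in its second argument.
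\end{lem}
\begin{proof}
Put $S:=\ln W-aA-bB$ and
\begin{align}
D:=\phi-a\phi_a-b\phi_b+ab\phi_{ab}=abAB-S.
\end{align}
We first show that
\begin{align}
0<aA(\phi-b\phi_b)\le D\le ab(1-A)(1-B).
\label{e_D}
\end{align}
The first inequality is strict concavity in $b$. Since $z\ln z$ has second derivative $1/z$,
\begin{align}
WS=W\ln W-ae^a-be^b=\int_0^{e^a-1}\!\!\int_0^{e^b-1}\frac{\mathrm{d}y\rmd x}{1+x+y}.
\end{align}
The ratio $(1+x)/(1+x+y)$ is nondecreasing in $x$, so on the domain of integration
\begin{align}
\frac1{(1+x)(1+y)}\le\frac1{1+x+y}\le\frac{e^a}{(1+x)(e^a+y)}.
\end{align}
Integrating yields $ab/W\le S\le-aA\ln A$. The lower bound on $S$, together with \eqref{e_AB}, gives the last inequality in \eqref{e_D}. The upper bound on $S$ gives the middle one, because $\phi-b\phi_b=bB+\ln A$.

From \eqref{e_der} we compute
\begin{align}
q_a&=\frac{aA(1-A)}b,&p_a&=-\frac D{a^2},&r_a&=\frac{1-A}b,\nonumber\\
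q_b&=-\frac D{b^2},&p_b&=\frac{bB(1-B)}a,&r_b&=-\frac{\phi-b\phi_b}{b^2}.
\end{align}
In particular $q_b<0$. For each fixed $b$, the function $q$ increases strictly from $0$ to $1$ as $a$ runs through $(0,\infty)$; the upper limit holds because $\phi\to b$ and $a\phi_a\to0$. Hence each nonempty level set of $q$ is the graph of a smooth function $a=a(b)$ on all of $(0,\infty)$, with
\begin{align}
\frac{\mathrm{d}a}{\mathrm{d}b}=-\frac{q_b}{q_a}=\frac D{abA(1-A)}.
\end{align}
Along this curve, \eqref{e_D} and $(1-A)(1-B)<AB$ give
\begin{align}
\frac{\mathrm{d}p}{\mathrm{d}b}&=\frac{a^2b^2AB(1-A)(1-B)-D^2}{a^3bA(1-A)}>0,\\
\frac{\mathrm{d}r}{\mathrm{d}b}&=\frac{D-aA(\phi-b\phi_b)}{ab^2A}\ge0.
\end{align}
The hypothesis therefore forces $b\le\tilde b$, and the conclusion follows.
\end{proof}

\subsection{The Inequality on Finite Alphabets}
Let $\U$ and $\V$ be finite and regarded as disjoint. Given nonnegative vectors $\alpha=(\alpha_u)$ and $\beta=(\beta_v)$, declare each $u$ \emph{occupied} with probability $1-e^{-\alpha_u}$ and each $v$ occupied with probability $1-e^{-\beta_v}$, all independently. Let $Z(\alpha,\beta)>0$ be the probability that no pair in $\F$ has both ends occupied, and let $\Phi:=-\ln Z$.

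\begin{lem}\label{lem_finite}
Let $s_{uv},t_{uv}\ge0$, $(u,v)\in\F$, satisfy
\begin{align}
\sum_us_{uv}\le1\ \text{ for all }v,\qquad\sum_vt_{uv}\le1\ \text{ for all }u.
\label{e_st}
\end{align}
Then
\begin{align}
\Phi(\alpha,\beta)\ge G(\alpha,\beta,s,t):=\sum_{(u,v)\in\F}s_{uv}t_{uv}\,\phi\left(\frac{\alpha_u}{s_{uv}},\frac{\beta_v}{t_{uv}}\right),
\end{align}
where terms with $s_{uv}t_{uv}=0$ are zero.
\end{lem}
\begin{proof}
Each term of $G$ lies between $0$ and $\min\{t_{uv}\alpha_u,s_{uv}\beta_v\}$, so $G$ is continuous. Fix $R,\varepsilon>0$ and maximize
\begin{align}
H:=G(\alpha,\beta,s,t)-\Phi(\alpha,\beta)-\varepsilon\sum_u\alpha_u
\end{align}
over the compact set where all $\alpha_u,\beta_v$ lie in $[0,R]$ and $s,t\ge0$ satisfy \eqref{e_st}. Since $R$ and $\varepsilon$ are arbitrary, it suffices to show that the maximum is at most $0$. Suppose that it is positive, and let $(\alpha,\beta,s,t)$ attain it.

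Call $(u,v)\in\F$ \emph{active} if $\alpha_u,\beta_v,s_{uv},t_{uv}$ are all positive. Only active pairs contribute to $G$. At least one exists, because $G\ge H>0$. For an active pair put $a_{uv}:=\alpha_u/s_{uv}$ and $b_{uv}:=\beta_v/t_{uv}$, and let $p_{uv},q_{uv},r_{uv}$ be the values of $p,q,r$ at $(a_{uv},b_{uv})$. The pair contributes $\beta_vs_{uv}r_{uv}$ to $G$, and
\begin{align}
\frac{\partial G}{\partial s_{uv}}=\beta_vq_{uv},\qquad\frac{\partial G}{\partial t_{uv}}=\alpha_up_{uv}.
\label{e_KKT}
\end{align}

\emph{Step 1: choice of a vertex.}
If two active pairs share the vertex $v$, a small amount of $s$ can be moved between them in either direction without violating \eqref{e_st}. By maximality and \eqref{e_KKT}, they have the same value of $q$. Likewise, active pairs sharing a vertex $u$ have the same value of $p$. Among the vertices of $\U$ that belong to an active pair, let $u_0$ have the largest such value. Set
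\begin{align}
\B:=\{v\colon(u_0,v)\text{ is active}\}.
\end{align}
If $v\in\B$ and $(u,v)$ is active, then $q_{uv}=q_{u_0v}$ and $p_{uv}\le p_{u_0v}$. Lemma~\ref{lem_mono} gives
\begin{align}
r_{uv}\le r_{u_0v}.
\label{e_r}
\end{align}

\emph{Step 2: deleting $\B$.}
Let $\beta'$ agree with $\beta$ outside $\B$ and vanish on $\B$. The point $(\alpha,\beta',s,t)$ is feasible, so
\begin{align}
\Phi(\alpha,\beta)-\Phi(\alpha,\beta')
&\le G(\alpha,\beta,s,t)-G(\alpha,\beta',s,t)\label{e_max}\\
&=\sum_{v\in\B}\beta_v\sum_{u\colon(u,v)\text{ active}}s_{uv}r_{uv}\\
&\le\sum_{v\in\B}\beta_vr_{u_0v},\label{e_del}
\end{align}
where \eqref{e_max} is the maximality of $H$, and \eqref{e_del} uses \eqref{e_r} and \eqref{e_st}. Define
\begin{align}
\Theta:=\sum_{v\in\B}\beta_v(1-r_{u_0v}).
\end{align}

\emph{Step 3: the derivative of $\Phi$.}
Let $Z^1$ and $Z^0$ be the conditional probabilities that no pair of $\F$ is occupied, given that $u_0$ is occupied and unoccupied, respectively. Then $Z=e^{-\alpha_{u_0}}Z^0+(1-e^{-\alpha_{u_0}})Z^1$, whence $\partial Z/\partial\alpha_{u_0}=Z^1-Z$.

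Given that $u_0$ is occupied, the event in question requires two independent events: all of $\B$ is unoccupied, and no pair $(u,v)\in\F$ with $v\notin\B$ is occupied. The second event has unconditional probability $Z(\alpha,\beta')$, and occupying $u_0$ cannot make it more likely. With \eqref{e_del}, this gives
\begin{align}
\frac{Z^1}{Z(\alpha,\beta)}\le\exp\left(-\sum_{v\in\B}\beta_v\right)\frac{Z(\alpha,\beta')}{Z(\alpha,\beta)}\le e^{-\Theta}.
\end{align}
Therefore
\begin{align}
\frac{\partial\Phi}{\partial\alpha_{u_0}}=1-\frac{Z^1}Z\ge1-e^{-\Theta}.
\label{e_dPhi}
\end{align}

\emph{Step 4: the derivative of $G$.}
Since $\alpha_{u_0}>0$, an inactive pair $(u_0,v)$ has $\beta_vs_{u_0v}t_{u_0v}=0$, so its term remains zero when $\alpha_{u_0}$ varies. By \eqref{e_AB} and \eqref{e_der}, $\phi_a=1-e^{-b(1-r)}$. Hence
\begin{align}
\frac{\partial G}{\partial\alpha_{u_0}}
&=\sum_{v\in\B}t_{u_0v}\left(1-e^{-b_{u_0v}(1-r_{u_0v})}\right)\\
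&\le1-\exp\left(-\sum_{v\in\B}t_{u_0v}b_{u_0v}(1-r_{u_0v})\right)=1-e^{-\Theta}.
\label{e_dG}
\end{align}
Here we used Jensen's inequality for the concave function $1-e^{-x}$, placing the remaining weight $1-\sum_{v\in\B}t_{u_0v}\ge0$ at $x=0$.

By \eqref{e_dPhi} and \eqref{e_dG}, $\partial H/\partial\alpha_{u_0}\le-\varepsilon$. As $\alpha_{u_0}>0$, decreasing it slightly is feasible and increases $H$. This contradicts maximality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}
Suppose first that the alphabets are finite, and discard letters of probability zero. With Poisson sample sizes, the numbers of occurrences of the letters are independent Poisson variables. So \eqref{e_pois} is Lemma~\ref{lem_finite} with
\begin{align}
\alpha_u=\lambda P_U(u),\quad\beta_v=\mu P_V(v),\quad s_{uv}=\xi(u,v)P_U(u),\quad t_{uv}=\eta(u,v)P_V(v).
\end{align}

In general, $1_\F$, $\xi$ and $\eta$ are $Q$-integrable, and are measurable with respect to a product of two countably generated $\sigma$-fields. Generate each of these by a refining sequence of finite partitions. Let $f_j,\xi_j,\eta_j$ be the conditional expectations of $1_\F,\xi,\eta$ under $Q$ given the $j$th product partition, and let $\F_j:=\{f_j>1/2\}$. By Fubini's theorem $\xi_j,\eta_j$ satisfy \eqref{e_weights}, so the finite case gives
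\begin{align}
-\ln\Zf_{\lambda,\mu}(\F_j)\ge\int_{\F_j}\xi_j\eta_j\,\phi(\lambda/\xi_j,\mu/\eta_j)\rmd Q.
\end{align}
By martingale convergence, $(1_{\F_j},\xi_j,\eta_j)\to(1_\F,\xi,\eta)$ almost everywhere. The integrand is a nonnegative continuous function of $(\xi_j,\eta_j)\in[0,\infty)^2$. By Fatou's lemma the lower limit of the right side is at least $\Psi(\lambda,\mu)$. By the union bound,
\begin{align}
|\Zf_{\lambda,\mu}(\F_j)-\Zf_{\lambda,\mu}(\F)|\le\lambda\mu\,Q(\F_j\triangle\F)\to0.
\end{align}
This proves \eqref{e_pois}.

To pass to fixed sample sizes, apply $\ln x\le x-1$ at $x=\lambda z/M$ to obtain
\begin{align}
z^M\le e^{\dd(M\|\lambda)}e^{-\lambda(1-z)},\qquad0\le z\le1.
\label{e_depois}
\end{align}
Condition on the $V$-samples, and let $z$ be the $P_U$-measure of the set of $u$ that form no pair in $\F$ with any of them. The conditional failure probability is $z^M$ with $M$ samples of $U$, and $e^{-\lambda(1-z)}$ with a Poisson number of mean $\lambda$. By \eqref{e_depois}, the first sample size can be made Poisson at the cost of a factor $e^{\dd(M\|\lambda)}$. Now condition on the Poisson sample of $U$ and treat $L$ in the same way. We obtain $\Pf_{M,L}(\F)\le e^{\dd(M\|\lambda)+\dd(L\|\mu)}\Zf_{\lambda,\mu}(\F)$, and \eqref{e_fixed} follows.\hfill$\square$

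\subsection{Proof of Corollary~\ref{cor_graph}}\label{sec_pfgraph}
Let $\mathsf{G}$ have $N$ vertices. Take $\U$ and $\V$ to be copies of its vertex set, and let $\F$ consist of the ordered adjacent pairs. This is the bipartite double cover $\mathsf{G}'$ of $\mathsf{G}$. Apply Lemma~\ref{lem_finite} with $\alpha_u=\beta_v=\ln2$, $s_{uv}=w_{vu}$ and $t_{uv}=w_{uv}$. Then $Z=4^{-N}i(\mathsf{G}')$. If $\Pi(w)$ is the right side of \eqref{e_graph}, the formula $\phi=a+b-\ln W$ gives
\begin{align}
G=2N\ln2-2\ln\Pi(w).
\end{align}
Hence $i(\mathsf{G}')\le\Pi(w)^2$. Zhao's inequality $i(\mathsf{G})^2\le i(\mathsf{G}')$ \cite[Lemma~2.1]{Zhao} now gives \eqref{e_graph}.

By \eqref{e_KKT} and the symmetry of $\phi$, at the degree weights we have
\begin{align}
\frac{\partial\ln\Pi}{\partial w_{vu}}-\frac{\partial\ln\Pi}{\partial w_{vu'}}
=(\ln2)\big[q(d_v\ln2,d_{u'}\ln2)-q(d_v\ln2,d_u\ln2)\big]
\end{align}
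for any two neighbors $u,u'$ of $v$. If $d_u<d_{u'}$, this is negative by Lemma~\ref{lem_mono}. Moving a little weight from $w_{vu'}$ to $w_{vu}$ then decreases $\Pi$.\hfill$\square$

\section{Proofs of Optimality}\label{sec_opt}
\subsection{Proof of Theorem~\ref{thm_opt}}
1) In a diagonal instance $K(u,u)=1/P_U(u)$. With Poisson sample sizes, the events that $u$ occurs in both samples are independent for different letters $u$. Therefore
\begin{align}
-\ln\Zf_{\lambda,\mu}(\F)=\sum_{u\colon(u,u)\in\F}\phi(\lambda P_U(u),\mu P_U(u)),
\end{align}
which equals \eqref{e_PsiK}.

2) Fix positive rationals $a,b$, and let $n\to\infty$ through values for which $M=na$ and $L=nb$ are integers. Take $U=V$ uniform on $n$ letters and $\F=\{(1,1)\}$. The proposed bound is $e^{-\tilde\phi(a,b)}$, while $\Pf_{M,L}(\F)\to e^{-\phi(a,b)}$. So $\tilde\phi\le\phi$ at rational points, and everywhere by continuity.

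3) The upper bound is \eqref{e_fixed} with Poisson means $n\lambda,n\mu$. For the lower bound, note that the admissible $n$ are the multiples of some $n_0$. Take $U=V$ with $n\kappa_j\sigma_j$ letters of probability $1/(n\kappa_j)$ for each $j$, and one extra letter carrying the remaining mass. Let $\F_n$ be the diagonal without the extra letter. This instance has the required spectrum.

Use Poisson sample sizes with means $n\lambda,n\mu$, and let $\mathbf{N}_n\in\mathbb{Z}^2$ be the pair of sample sizes conditioned on failure. The conditioning acts separately on each letter. Hence $\mathbf{N}_n$ is distributed as a sum of $n/n_0$ independent copies of $\mathbf{N}_{n_0}$, where
\begin{align}
\p[\mathbf{N}_{n_0}=(m,l)]=\frac{\Pf_{m,l}(\F_{n_0})}{f(\lambda,\mu)}\,\frac{(n_0\lambda)^m(n_0\mu)^l}{m!\,l!}
\end{align}
and $f$ is the normalizing sum. Since $\Pf_{m,l}=1$ when $ml=0$, we have $f(\lambda,\mu)\ge e^{n_0\max\{\lambda,\mu\}}$. Thus $f(\lambda,\mu)\lambda^{-n_0M}\mu^{-n_0L}$ attains its minimum on $(0,\infty)^2$. Fix a minimizer $(\lambda,\mu)$. The first-order conditions say that $\mathbf{N}_{n_0}$ has mean $(n_0M,n_0L)$.

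We use the local limit theorem \cite[P7.9]{Spitzer} in the following form. If a law on $\mathbb{Z}^2$ has finite second moments, has mean in $\mathbb{Z}^2$, and charges $(0,0)$, $(1,0)$ and $(0,1)$, then a sum of $k$ independent copies equals its mean with probability $(c_0+o(1))/k$, for some $c_0>0$. It follows that $\p[\mathbf{N}_n=(nM,nL)]\ge c_1/n$ for some $c_1>0$ and all large admissible $n$.

Write $\pi_\lambda(m):=e^{-\lambda}\lambda^m/m!$. By Bayes' rule,
\begin{align}
\Pf_{nM,nL}(\F_n)=\frac{\Zf_{n\lambda,n\mu}(\F_n)\,\p[\mathbf{N}_n=(nM,nL)]}{\pi_{n\lambda}(nM)\,\pi_{n\mu}(nL)}.
\end{align}
Stirling's bound gives $\pi_{n\lambda}(nM)\le e^{-n\dd(M\|\lambda)}/\sqrt{2\pi nM}$, and similarly for $L$. By part 1, $-\frac1n\ln\Zf_{n\lambda,n\mu}(\F_n)$ is the sum in \eqref{e_E}. Therefore $\Pf_{nM,nL}(\F_n)\ge2\pi c_1\sqrt{ML}\,e^{-n\mathsf{E}}$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm_cut}}
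Put $\alpha_u=MP_U(u)$ and $\beta_v=LP_V(v)$. Form a network with an arc of capacity $\alpha_u$ from a source to each $u$, an arc of capacity $\alpha_u\beta_v$ for each $(u,v)\in\F$, and an arc of capacity $\beta_v$ from each $v$ to a sink. Its minimum cut is $\tau$. By the max-flow min-cut theorem there are $w_{uv}\in[0,1]$, vanishing off $\F$, with
\begin{align}
\sum_u\alpha_uw_{uv}\le1,\qquad\sum_v\beta_vw_{uv}\le1,\qquad\sum_{u,v}\alpha_u\beta_vw_{uv}=\tau.
\end{align}
The weights $\xi=Mw$ and $\eta=Lw$ satisfy \eqref{e_weights}. By Lemma~\ref{lem_phi},
\begin{align}
\Psi(M,L)=\sum_{u,v}\alpha_u\beta_vw_{uv}^2\,\phi(1/w_{uv},1/w_{uv})\ge\phi(1,1)\,\tau.
\end{align}
The middle inequality in \eqref{e_cut} is Theorem~\ref{thm_main}.

For the last one, recall the standard consequence of two applications of Jensen's inequality,
\begin{align}
\Pf_{M,L}(\F)\ge\Pf_{M,1}(\F)^L\ge(1-Q(\F))^{ML}.
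\label{e_jensen}
\end{align}
Take a minimizer in \eqref{e_tau}, and write $x=P_U(\mathcal{A})$, $y=P_V(\B)$ and $z=Q(\F\cap(\mathcal{A}^c\times\B^c))$. Then $x+y+z\le\tau/\min\{M,L\}<1$. Condition on all samples avoiding $\mathcal{A}$ and $\B$, and apply \eqref{e_jensen} to the conditional laws:
\begin{align}
\Pf_{M,L}(\F)\ge(1-x)^M(1-y)^L\left(1-\frac z{(1-x)(1-y)}\right)^{ML}.
\end{align}
Using $-\ln(1-\theta)\le\theta/(1-\theta)$ on each factor gives $-\ln\Pf_{M,L}(\F)\le\tau/(1-x-y-z)$.\hfill$\square$

\section{Proof of the Double Exponential Asymptotics}\label{sec_dee}
We prove Theorem~\ref{thm_dee}, writing $M,L,\beta$ for $M_n,L_n,\beta_n(\epsilon)$.

\subsection{The Case $R_1<I$}
List the points of the product alphabet in decreasing order of $K$. Let $\F^\star$ be the shortest initial segment with $P_{UV}(\F^\star)\ge1-\epsilon$, and let $\kappa$ be the value of $K$ at its last point. Let $T$ equal $1_{\F^\star}$, reduced at that point so that $\e[T]=1-\epsilon$. By the Neyman--Pearson lemma, $\beta=\e[T/K]$. The law of large numbers gives $\kappa=e^{nI+o(n)}$, and Stein's lemma gives $\beta=e^{-nI+o(n)}$.

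The function $\psi(x):=ML/(x+\max\{M,L\})$ is decreasing, so $(1_\F-T)(\psi(K)-\psi(\kappa))\ge0$ pointwise for every $\F$. If $P_{UV}(\F)\ge1-\epsilon$, it follows that
\begin{align}
\e[1_\F\psi(K)]\ge\e[T\psi(K)]\ge\frac{ML\beta}{1+\max\{M,L\}/\kappa}=(1-o(1))ML\beta.
\end{align}
As $\psi(K)=1/\Gamma$, Corollary~\ref{cor_simple} gives $-\ln\Pf_n(\epsilon)\ge(1-o(1))ML\beta$.

Conversely, the largest atom $\rho$ of $P_{\sf UV}$ is less than $1$, because $I>0$. The last point of $\F^\star$ has $Q$-measure at most $\rho^n/\kappa=o(\beta)$. Hence $Q(\F^\star)=(1+o(1))\beta\to0$, and \eqref{e_jensen} gives $-\ln\Pf_{M,L}(\F^\star)\le(1+o(1))ML\beta$.

\subsection{The Case $R_1>\max\{I,R_2\}$}
Apply \eqref{e_fixed} with $\xi=\eta=K$, $\lambda=M$ and $\mu=L/\epsilon$. For large $n$ we have $\mu\le M$, and $K/M\to0$ in probability. By \eqref{e_elem}, uniformly over sets with $P_{UV}(\F)\ge1-\epsilon$,
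\begin{align}
\Psi(M,\mu)\ge\frac L\epsilon\,\e\left[1_\F\frac M{K+M}\right]\ge\frac L\epsilon(1-\epsilon-o(1)).
\end{align}
Subtracting $\dd(L\|\mu)=L\ln\epsilon+L(1-\epsilon)/\epsilon$ leaves $L(\ln(1/\epsilon)-o(1))$.

Conversely, the atoms of $P_V=P_{\sf V}^{\otimes n}$ tend to zero uniformly. So there is a set $\B$ with $1-\epsilon\le P_V(\B)\le1-\epsilon+o(1)$. The set $\F=\{(u,v)\colon v\in\B\}$ has failure probability $(\epsilon-o(1))^L$.\hfill$\square$

\section{Proof of the Simulation Bounds}\label{sec_sim}
We prove Theorem~\ref{thm_sim}. The lower bound in \eqref{e_sim} is contained in the proof of \cite[Theorem~5]{LYV}: for $\F=\{K>ML\}$, the union bound and \eqref{e_dual} give $\Delta\ge P_{UV}(\F)-ML\,Q(\F)=E_{ML}$.

For the upper bound, fix $\F$ and put $X:=\e[1_\F/\Gamma]$. By \eqref{e_dual} and Corollary~\ref{cor_simple}, it suffices to bound $J:=P_{UV}(\F)-1+e^{-X}$. The hypothesis implies $1/\min\{M,L\}\le\delta$. There are three cases.
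\begin{itemize}
\item If $X>1/(2\delta)$, then $J\le e^{-1/(2\delta)}$.
\item If $\delta\le X\le1/(2\delta)$, then
\begin{align}
P_{UV}(\F)\le\p[\Gamma>\delta]+\delta X\le\delta/4+\delta X\le1-e^{-X},
\end{align}
so $J\le0$. By concavity, the last inequality needs checking only at the endpoints. There it follows from $\delta/4+\delta^2\le\delta/2\le1-e^{-\delta}$ and $\delta/4+1/2\le1-e^{-2}$.
\item If $X<\delta$, then $1-e^{-X}\ge X/(1+\delta)$. With $h(x):=(1-1/x)^+$, this gives $J\le\e[h((1+\delta)\Gamma)]$. The function $h$ is $1$-Lipschitz and satisfies $h((1+\delta)x)\le h(x)+\delta$. Hence
\begin{align}
h((1+\delta)\Gamma)\le h(K/(ML))+2\delta.
\end{align}
The left side vanishes when $K\le ML/2$, since then $(1+\delta)\Gamma\le\frac54\cdot\frac34<1$. Thus $J\le E_{ML}+2\delta\,\p[K>ML/2]$.
\end{itemize}
This proves \eqref{e_sim}.

In the memoryless setting put $R:=R_1+R_2$. The Chernoff bound gives $\p[\ln K>n(R+I)/2]\le e^{-c_0n}$ for some $c_0>0$. Take $\delta=e^{-2cn}$ with $0<2c<\min\{c_0,R_2,(R-I)/2\}$. For large $n$ we then have $\p[\Gamma>\delta]\le e^{-c_0n}\le\delta/4$, so \eqref{e_sim} applies.

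The rate $R$ lies strictly between the mean and the maximum of the per-letter information density, where the large deviation rate function is finite and continuous. By Cram\'er's theorem \cite{DZ}, $\p[K>M_nL_n/2]$ and $\p[K>2M_nL_n]$ therefore decay with the same finite exponent. Since $E_{M_nL_n}\ge\frac12\p[K>2M_nL_n]$, both error terms in \eqref{e_sim} are $O(e^{-cn})E_{M_nL_n}$.\hfill$\square$

\section{Conclusion}
Theorem~\ref{thm_main} identifies the birthday problem as the extremal case of mutual covering for a given information spectrum. The same inequality contains the degree-based bounds for the bipartite hard-core model. For fixed sample sizes we have determined the extremal probability up to a constant factor under proportional scaling, but not exactly. The optimal bound for three or more codebooks remains open. Our argument does not extend directly, because occupying a vertex of a hypergraph creates new constraints among its neighbors, whereas in a graph it simply forbids them.

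\end{document}
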